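\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Afu}{\mathbb A^1}
\newcommand{\bG}{\mathbf G}\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}\newcommand{\fS}{\mathfrak S}
\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\ad}{ad}
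\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Galois groups of Laplace transforms]
{The differential Galois group of the Laplace transform of an algebraic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Laplace transform of an irreducible local system with finite monodromy on the affine line has differential Galois group $\SL_n$, $\Sp_n$ or $\SO_n$ up to scalars, as soon as its rank $n$ exceeds an absolute constant. The singular points and the local monodromies are arbitrary. We deduce a similar result for all one-parameter families of exponential integrals on algebraic curves.
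\end{abstract}

\maketitle

\section*{Introduction}
Let $M$ be a simple holonomic $\CC[t]\langle\partial_t\rangle$-module with regular singularities, including at infinity, whose monodromy group is finite and nontrivial. Its solutions are algebraic functions. Let $c_1,\dots,c_m$ be its singular points in $\CC$ and let $g_1,\dots,g_m$ be the local monodromies. The Laplace transform $\widehat M$, restricted to $\tau\ne0$, is the differential equation of the integrals $\int y(t)e^{-t\tau}dt$, where $y$ is a solution of $M$. Its rank is $n=\sum_i\rk(g_i-1)$.

The stationary phase formula (see \cite{Mal91,BE04,GL04}, and \cite{Sab08} for its explicit form) gives the formal structure of $\widehat M$ at infinity. It thereby gives a subgroup of the differential Galois group $G$ of $\widehat M$, which contains a torus with character group $\sum\ZZ c_i$. Determining $G$ itself, or its $\ell$-adic analogue which governs the distribution of the corresponding exponential sums, is a main theme of Katz's work \cite{Kat87,Kat90}. The answer is known when the local information is rich enough. The basic case is that where the $g_i$ are pseudo-reflections and the $c_i$ satisfy no nontrivial relation $c_i+c_j=c_k+c_l$, and the group then contains $\SL_n$ (see \cite[Th.~7.9.6]{Kat90} in the $\ell$-adic setting, and \cite{KS,FFK} for later uses of such Morse and Sidon conditions). Another known case is that of hypergeometric equations \cite{DM89,Kat90}. In general the torus may be very small: if $M$ comes from a Belyi function, it has dimension at most one modulo scalars, however large $n$ is.

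In this article we show (Theorem \ref{th:main}) that no such condition is needed: \emph{there is an absolute constant $n_0$ such that, for every $M$ as above with $n>n_0$, the group $G$ is equal up to scalars to $\SL_n$, $\Sp_n$ or $\SO_n$}. In particular, only finitely many other representations of semisimple groups occur, over all algebraic functions. We then obtain the same conclusion (Theorem \ref{th:families}) for the constituents of the differential equation of any integral $\int y(x,u)e^{f(x,u)}dx$ with $y,f$ algebraic and $f$ nonconstant in $x$. For $f=0$ the possible groups are restricted by the classification of Satake and Deligne \cite{Del79}, which allows exterior powers and spin representations of unbounded dimension. The exponential case is thus more constrained.

Exceptions do exist in small rank, and the theorem becomes false if ``finite'' is replaced with ``unitary'' (\S\ref{subsec:examples}). We do not compute $n_0$ and we do not list the exceptions. The proof uses the classification of finite simple groups.

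Stokes data are recalled in \S\ref{sec:prelim}. In \S\ref{sec:unitary} we show that suitable logarithms of the local monodromies of $\widehat M$ belong to the Lie algebra of $\CC^*G$. This allows us to transfer unitarity, and then finiteness (\S\ref{sec:finite}), to other representations of this Lie algebra. If $G$ is not classical, we obtain in most cases a new finite linear group whose monodromy at infinity has a gap in its spectrum. The equidistribution theorem of \S\ref{sec:groups} bounds the degree of such a group. The main theorems are proved in \S\ref{sec:main}.

\begin{remark*}
Several ideas are borrowed. The positivity used in \S\ref{sec:unitary} is that of the Stokes matrices studied by Hertling and Sabbah \cite{HS11}, and the logarithms play the role of Hodge cocharacters, although we use no Hodge theory. For the general linear group, the factorization in Proposition \ref{prop:phases} is classical (cf.\ \cite{DJ74}). Finiteness is tested on all Galois conjugates as in \cite{BH89}. The argument of \S\ref{sec:groups} is a linear analogue of those used for groups of genus zero \cite{GT90,FM01}, where the passage to an auxiliary cyclic or dihedral covering already appears.
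\end{remark*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Stokes data}
Vector spaces are complex and finite dimensional, and $\ii=\sqrt{-1}$. The unit circle is given total length one.

\begin{definition}
A \emph{Stokes datum} is a vector space $V$ with three endomorphisms $a,S_+,S_-$ of the following kind. The endomorphism $a$ is diagonalizable with real eigenvalues $a_1>\dots>a_m$; we denote by $V_i$ its eigenspaces and by $e_i$ the projectors. With respect to $V=\bigoplus V_i$, $S_+$ is block upper triangular with identity diagonal blocks, and $S_-$ is invertible and block lower triangular.
\end{definition}

We denote by $h$ the block diagonal part of $S_-$, and we set
\[
R=S_+-S_-,\qquad T=S_+^{-1}S_-,\qquad \gamma_i=1-e_iR.
\]
Computing the coordinates of $y=\gamma_1\cdots\gamma_mx$ from the last one to the first gives $S_+y=S_-x$. Hence $\gamma_1\cdots\gamma_m=T$. Note that $\ker R=\ker(T-1)$.

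Two groups are attached to $V$. The first one, $\Gamma(V)$, is generated by the $\gamma_i$ acting on $\Psi(V)=V/\ker R$. The second one, $G(V)\subset\GL(V)$, is the algebraic group generated by $S_\pm$ and by the Zariski closure $E$ of $\exp(\CC a)$. It contains $h=\lim_{t\to+\infty}e^{ta}S_-e^{-ta}$. We say that $V$ is \emph{irreducible} if it is so under $G(V)$, or equivalently under $R$ and the $e_i$. We say that $V$ is \emph{unitary} (resp.\ \emph{finite}) if $\Gamma(V)$ preserves a positive definite Hermitian form (resp.\ is finite). For $\theta\in\CC^*$, the \emph{twist} $V(\theta)$ is obtained by multiplying $S_-$, hence $h$ and $T$, by $\theta$.

A tuple $(g_1,\dots,g_m)$ of automorphisms $\ne1$ of a vector space $\Psi$, together with real numbers $a_1>\dots>a_m$, defines a Stokes datum by
\begin{equation}\label{eq:tuple}
V_i=\im(1-g_i),\qquad (Rx)_i=(1-g_i)(x_1+\dots+x_m).
\end{equation}
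Indeed $R$ determines $S_\pm$, and $h$ acts on $V_i$ as $g_i$.

\begin{lemma}\label{lem:dictionary}\mbox{}
\begin{enumerate}
\item The datum of an irreducible tuple is irreducible, and $(\Psi(V),\gamma_i)\simeq(\Psi,g_i)$.
\item If $V$ is irreducible of dimension $\ge2$, then $V_i\cap\ker R=0$, the tuple $(\gamma_i)$ is irreducible on $\Psi(V)$, and $V$ is its datum. In particular, the ranks of the $\gamma_i-1$ on $\Psi(V)$ add up to $\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum map $V\to\Psi$ intertwines $\gamma_i$ and $g_i$. By irreducibility it is onto, with kernel $\ker R$. If $V'\ne0$ is stable under $R$ and the $e_i$, its image is nonzero, hence equal to $\Psi$. Thus $V'\supset e_iRV'=V_i$ for all $i$.

(2) We have $R\ne0$. The subspaces $\bigoplus(V_i\cap\ker R)$ and $\bigoplus e_iRV$ are stable, so they are $0$ and $V$. Thus $V_i$ maps isomorphically onto $(1-\gamma_i)\Psi(V)$. If $V'\supset\ker R$ is stable under the $\gamma_i$, then $\bigoplus e_iRV'\subset V'$ is stable under $R$ and the $e_i$. Hence $V'=\ker R$ or $V'=V$.
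\end{proof}

\subsection{The Laplace transform of a regular module}\label{subsec:laplace}
Let $M$ be a simple regular holonomic module on $\Afu$ with nontrivial monodromy and singular points $c_i$. Choose a generic $\beta\in\CC^*$, so that $c\mapsto\operatorname{Re}(\beta c)$ is injective on $\sum\ZZ c_i$, and number the points so that the $a_i=\operatorname{Re}(\beta c_i)$ decrease. Let $V$ be the datum \eqref{eq:tuple} of the monodromy tuple, taken with respect to the corresponding system of parallel cuts.

The connection $\widehat M$ on $\Gm$ is regular at $0$. At infinity its exponential factors are the $e^{-c_i\tau}$, so its exponential torus is $E$. Its two Stokes multipliers, the formal monodromy being included in the second one, are $S_+$ and $S_-$. This is due to Malgrange \cite[Chap.~XII]{Mal91}, and it is the main theorem of \cite{DHMS}. By Ramis' density theorem \cite[Chap.~8]{vdPS}, the Galois group of a connection on $\Gm$ which is regular at $0$ is generated, as an algebraic group, by the exponential torus, the formal monodromy and the Stokes multipliers at infinity. Therefore \emph{the differential Galois group of $\widehat M$ is $G(V)$}.

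\subsection{Averages over conjugates}
Given finitely many objects defined over $\overline\QQ$, we let $\sigma$ run through representatives in $\operatorname{Gal}(\overline\QQ/\QQ)$ of the Galois group of a Galois number field over which they are all defined. We denote by $\Av$ the average over $\sigma$. A nonzero algebraic integer $z$ has norm at least one in absolute value, so
\begin{equation}\label{eq:Kronecker}
\Av|\sigma z|\ge1\quad\text{and}\quad\Av|\sigma z|^2\ge1.
\end{equation}
We will also need a simple variant of a lemma of Glasner \cite{Gla79}.

\begin{lemma}\label{lem:Glasner}
There is a constant $d_0$ with the following property. If $Z$ is a finite set of roots of unity and each $\sigma Z$ lies, with at most two exceptions, in a closed half-circle, then $\#Z\le d_0$.
\end{lemma}

\begin{proof}
The first two Fourier coefficients of a probability measure on a closed half-circle do not both vanish. By compactness, there is $c>0$ such that, for $d=\#Z$ large,
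\[
c\,d^2\le\Av\sum_{l=1,2}\Big|\sum_{z\in Z}\sigma z^l\Big|^2=\sum_{l=1,2}\ \sum_{z,z'\in Z}\Av\sigma(z/z')^l.
\]
The average of the conjugates of a root of unity of order $q$ has absolute value at most $1/\varphi(q)$, which tends to $0$. For given $z$ and $q_0$, the number of $z'$ such that $(z/z')^l$ has order $\le q_0$ is bounded in terms of $q_0$. The right-hand side is therefore $o(d^2)$.
\end{proof}

\section{Unitary Stokes data}\label{sec:unitary}

In this section, $V$ is the datum of an irreducible tuple which preserves a positive definite Hermitian form $\langle\,,\rangle$. The map $1-g_i$ is invertible on $V_i$ and vanishes on its orthogonal complement in $\Psi$. We write $h=e^{2\pi\ii\nu}$, where $\nu$ has spectrum in $(0,1)$, and we set $\kappa=e^{\pi\ii\nu}$. We equip $V$ with the metric
\[
(x,y)=\sum_i\langle(2\sin\pi\nu)^{-1}x_i,y_i\rangle.
\]
Adjoints are denoted by $\dagger$, and $\Ima X=(X-X^\dagger)/2\ii$. Both $a$ and $\nu$ are Hermitian.

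Since $\ii\kappa^{-1}(1-h)=2\sin\pi\nu$, we have $(\ii\kappa^{-1}Rx,y)=\langle\sum x_i,\sum y_i\rangle$. So $\ii\kappa^{-1}R$ is Hermitian and $\ge0$. Setting $b=\kappa^{-1}S_-$ and comparing triangular parts, we obtain
\begin{equation}\label{eq:b}
b^\dagger=\kappa^{-1}S_+,\qquad S_-=\kappa S_+^\dagger\kappa,\qquad T=(b^\dagger)^{-1}b,\qquad 2\Ima b=\ii\kappa^{-1}R\ge0.
\end{equation}

The group $G=G(V)$ is irreducible, hence reductive. Let $\fs$ be its derived Lie algebra, let $\fg=\fs\oplus\CC\Id$, and let $\bG\subset\GL(V)$ be the connected group with Lie algebra $\fg$.

\begin{proposition}\label{prop:Lie}
The Lie algebra $\fs$ acts irreducibly on $V$ and is stable under $\dagger$. Moreover $a,\nu\in\fg$ and $\CC^*G=\bG$.
\end{proposition}

\begin{proof}
The map $X\mapsto\kappa X^\dagger\kappa^{-1}$ sends $S_\pm$ to $S_\mp h^{-1}$ and preserves $E$. It therefore preserves $G$ and $\fs$. As $\kappa$ is a function of $h$, the centralizer $\fs_0$ of $h$ in $\fs$ is stable under $\dagger$. So it contains an abelian subalgebra $\ft$ which is spanned by Hermitian elements and is its own centralizer in $\fs_0$.

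Let $X\in\fs$ have weight $\alpha\ne0$ under $\ft$ and eigenvalue $e^{2\pi\ii\delta}$ under $\Ad h$, with $0\le\delta<1$. We claim that $X$ is an eigenvector of $\ad\nu$. The spectrum of $\ad\nu$ on $\End V$ lies in $(-1,1)$, so $X=X'+X''$, where $X'$ and $X''$ have eigenvalues $\delta$ and $\delta-1$. Assume that both are nonzero. The element
\[
Y=e^{\pi\ii\delta}\kappa X^\dagger\kappa^{-1}=X'^\dagger-X''^\dagger
\]
belongs to $\fs$ and has weight $-\alpha$. The map $X'$ goes from the part of $V$ where $\nu<1-\delta$ to the part where $\nu>\delta$, and $X''$ goes from $\nu>1-\delta$ to $\nu<\delta$. Hence $YX=X'^\dagger X'-X''^\dagger X''$ has a positive and a negative eigenvalue. On the other hand, $H=[X,Y]$ lies in $\fs_0$ and commutes with $\ft$, so $H\in\ft$. If $\alpha(H)=0$, then $X,Y,H$ span a solvable Lie algebra, and $YX$ is nilpotent because $X$ is. If $\alpha(H)\ne0$, they span a copy of $\mathfrak{sl}_2$, and the eigenvalues of $YX/\alpha(H)$ are real and $\ge0$. Both cases are impossible, which proves the claim.

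These elements $X$ generate an $h$-stable ideal of $\fs$. The complementary ideal commutes with $\ft$, so its $h$-fixed elements lie in $\ft$, are central in it, and vanish. A semisimple automorphism of a nonzero semisimple Lie algebra has nonzero fixed points \cite{BM55}. Hence the elements $X$ generate $\fs$, and $\nu$ normalizes $\fs$. It follows that $\fs^\dagger=\kappa^{-1}\fs\kappa=\fs$.

Write $\nu=\nu'+\nu''$ and $a=a'+a''$, where $\nu',a'\in\fs$ and $\nu'',a''$ commute with $\fs$. Since $[a,\nu]=0$, we have $[a'',\nu'']=0$. The logarithms of the unipotent elements $S_+$ and $S_-h^{-1}$ lie in $\fs$. Thus $\fs+\CC a''+\CC\nu''$ acts irreducibly, and its central elements $a'',\nu''$ are scalars. All assertions follow.
\end{proof}

By a \emph{representation} we will mean an irreducible representation $\rho:\fg\to\End W$ such that $\rho(\Id)\in\QQ$. It integrates to a finite covering $\widetilde\bG$ of $\bG$, and we equip it with a metric such that $\rho(X^\dagger)=\rho(X)^\dagger$. We make $W$ a Stokes datum by setting $\kappa^W=e^{\pi\ii\rho(\nu)}$ and
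\[
a^W=\rho(a),\qquad S_+^W=\exp\rho(\log S_+),\qquad S_-^W=\kappa^W(S_+^W)^\dagger\kappa^W.
\]
The $S_\pm^W$ are images of lifts of $S_\pm$ to $\widetilde\bG$. Since $\CC^*G=\bG$, the datum $W$ and its twists are irreducible. With $b^W=(\kappa^W)^{-1}S_-^W$, the equalities in \eqref{eq:b} hold for $W$, but the inequality may fail. To control it we set $b^W_t=e^{t\rho(a)}b^We^{-t\rho(a)}$ for $t\ge0$, and $b^W_\infty=\kappa^W$.

\begin{proposition}\label{prop:phases}\mbox{}
\begin{enumerate}
\item There are Hermitian elements $Z_t,\mu_t\in\fg$, continuous in $t\in(0,\infty]$, such that $Z_\infty=0$, $\mu_\infty=\nu$, the spectrum of $\mu_t$ on $V$ lies in $(0,1)$, and, for every representation,
\[
b^W_t=e^{\rho(Z_t)}\,e^{\pi\ii\rho(\mu_t)}\,e^{\rho(Z_t)}.
\]
\item The principal logarithm $L$ of $b$ belongs to $\fg$ and satisfies $0\le\Ima L\le\pi$. For every representation, $b^W=e^{\rho(L)}$, and $\rho(L)$ is block lower triangular with diagonal part $\pi\ii\rho(\nu)$.
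\end{enumerate}
\end{proposition}

\begin{proof}
We start with a remark. Let $X_t$ be a path in $\End V$ with $\exp X_t\in\bG$, such that no two eigenvalues of $X_t$ differ by a nonzero element of $2\pi\ii\ZZ$. If $X_t\in\fg$ for one $t$, then this holds for all $t$. Indeed the condition is closed, and it is open because $\exp$ is a local diffeomorphism at $X_t$, both for $\End V$ and for $\fg$.

(1) The $(i,j)$ block of $\Ima b_t$ is that of $\Ima b$ multiplied by $e^{-t|a_i-a_j|}$. The matrix of these factors is positive definite, and the diagonal part of $\Ima b\ge0$ is $\sin\pi\nu>0$. By Schur's product theorem, $\Ima b_t>0$. Diagonalizing the Hermitian part of $b_t$ with respect to $\Ima b_t$, we write $b_t=X^\dagger e^{\pi\ii\Theta}X$, with $X\in\GL(V)$ and $\Theta$ Hermitian with spectrum in $(0,1)$.

The element $m_t=X^{-1}\Theta X$ is the unique endomorphism with spectrum in $(0,1)$ such that $e^{2\pi\ii m_t}=(b_t^\dagger)^{-1}b_t$. It is continuous in $t$ and $m_\infty=\nu$, so $m_t\in\fg$ by the remark. Then $X^\dagger X=b_te^{-\pi\ii m_t}$ is a positive definite element of the algebraic group $\bG$. It is thus equal to $e^{2Z_t}$ with $Z_t\in\fg$ Hermitian. As $Xe^{-Z_t}$ is unitary, $\mu_t=e^{Z_t}m_te^{-Z_t}$ is Hermitian. This gives the formula in $V$. Both sides are paths in $\bG$, whose natural lifts to $\widetilde\bG$ agree at $t=\infty$. So the formula holds in $W$.

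(2) The remark, applied to $\log b_t=e^{ta}Le^{-ta}$ for $t\in[0,\infty]$, shows that $L\in\fg$. The assertions on $W$ follow by lifting this path. The formula $L=\int_0^\infty((1+u)^{-1}-(b+u)^{-1})du$ gives $\Ima L\ge0$. Applied to $-b^\dagger$, whose logarithm is $\pi\ii+L^\dagger$, it gives $\Ima L\le\pi$.
\end{proof}

We fix a sequence $t_l\to0$ such that $\mu_{t_l}$ has a limit $\mu\in\fg$. The spectrum of $\mu$ on $V$ lies in $[0,1]$. By Proposition \ref{prop:phases}(1),
\begin{equation}\label{eq:mu}
T^W\text{ has the same eigenvalues as }e^{2\pi\ii\rho(\mu)},\qquad\tr\rho(\mu)=\tr\rho(\nu).
\end{equation}
For the last equality, note that $\det b_t^W$ is constant and use the continuity of $\mu_t$.

A real number $s$ is called \emph{admissible} for $W$ if there are real numbers $s_l\to s$ such that $\rho(\mu_{t_l})+s_l$ has spectrum in $[0,1]$ for large $l$. This is the case if $\rho(\mu)+s$ has spectrum in $(0,1)$. The \emph{width} of a Hermitian endomorphism is the difference between its extreme eigenvalues.

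\begin{lemma}\label{lem:transfer}
Let $W$ be a representation of dimension $\ge2$.
\begin{enumerate}
\item If $s$ is admissible, then $W(e^{2\pi\ii s})$ is unitary and $\rho(\nu)+s$ has spectrum in $(0,1)$.
\item If all $\rho(\mu_t)$ have width $\le1$, the eigenvalues of $\rho(\nu)$ lie strictly between the extreme eigenvalues of $\rho(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop:phases}(1) and a passage to the limit, $Q=2\Ima(e^{\pi\ii s}b^W)$ is $\ge0$. Set $k=e^{\pi\ii s}\kappa^W$. For the twisted datum we have $R=-\ii kQ$ and $e_iQe_i=-\ii(k-k^{-1})e_i$. Expanding $\gamma_i^\dagger Q\gamma_i$ with $\gamma_i=1+\ii e_ikQ$ gives $Q$. So $Q$ induces an invariant positive definite form on $W/\ker R$.

Let $x\in W_i$ be a unit eigenvector of $\rho(\nu)+s$, with eigenvalue $y$. By Lemma \ref{lem:dictionary}(2), $Qx\ne0$, so $2\sin\pi y=(Qx,x)>0$. Thus $y\in(2j,2j+1)$ for some $j\in\ZZ$. As $\ad\nu$ has spectrum in $(-1,1)$, the eigenspaces corresponding to a given $j$ span a $\fg$-stable subspace. So only one $j$ occurs, and it is $0$ by the equality of traces in \eqref{eq:mu}.

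(2) If $x_-$ and $x_+$ are the extreme eigenvalues of $\rho(\mu)$, then $-x_-$ and $1-x_+$ are admissible. Apply (1) to both.
\end{proof}

\section{Finite Stokes data}\label{sec:finite}

We now assume that the tuple $(g_i)$ generates a finite group. It is then defined over $\overline\QQ$, and so are $\bG$ and its representations. The eigenspaces of $\rho(a)$ are the weight spaces of the torus $\widetilde E\subset\widetilde\bG$ which covers $E$, so they are also defined over $\overline\QQ$. The eigenvalues of $h$ and $T$ are roots of unity. Hence $\nu$ and $\mu$ have rational eigenvalues on $V$, and therefore in every representation.

Galois conjugation acts on Stokes data through $e_i$ and $S_\pm$, the real numbers $a_i$ being kept fixed. The conjugate tuple $(\sigma g_i)$ is again finite and irreducible, so \S\ref{sec:unitary} applies to it. We denote by $\nu^\sigma,\mu^\sigma\in\sigma\fg$ the resulting elements, and by $W^\sigma$ the Stokes datum which \S\ref{sec:unitary} attaches to the conjugate of the representation $W$. The element $\nu^\sigma$ is in general not the conjugate of $\nu$.

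\begin{lemma}\label{lem:conj}
There are roots of unity $\epsilon_W=\epsilon_W(\sigma)$ such that
\[
\sigma(W(\theta))=W^\sigma(\epsilon_W\,\sigma\theta)
\]
for every root of unity $\theta$. If $W_1\otimes\dots\otimes W_j$ and $V$ have a common $\fg$-weight, then $\epsilon_{W_1}\cdots\epsilon_{W_j}=1$.
\end{lemma}

\begin{proof}
The unipotent lifts of $S_+$ and $S_-h^{-1}$ are compatible with conjugation. In the covering group, the conjugate of $\exp(2\pi\ii\nu)$ and $\exp(2\pi\ii\nu^\sigma)$ are two lifts of $\sigma h$. Their quotient is a central element acting trivially on $V^\sigma$, and $\epsilon_W$ is the scalar by which it acts on $W^\sigma$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $W$ be a representation of dimension $\ge2$.
\begin{enumerate}
\item In the ring generated by $S_\pm^W$, the $e_i^W$ and the ring $\overline\ZZ$ of algebraic integers, all traces belong to $\overline\ZZ$. Hence so do all eigenvalues.
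\item If $\theta$ is a root of unity and all $\sigma(W(\theta))$ are unitary, then $W(\theta)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Lambda\subset\Psi$ be a $\overline\ZZ$-lattice stable under the $g_i$. Then $\bigoplus(1-g_i)\Lambda$ is stable under $S_\pm$ and under the torsion points of $E$, whose determinants are roots of unity. The elements of the group $\Delta$ they generate thus have algebraic units as eigenvalues. The weights of $W$ are rational combinations of those of $V$. So the same holds for $\rho(\widetilde\Delta)$, where $\widetilde\Delta$ is the inverse image of $\Delta$ in $\widetilde\bG$.

For any prime $\ell$, the weights of $\widetilde E$ in $W$ are distinct on some finite $\ell$-subgroup of $\widetilde E$. Hence the $e_i^W$ belong to the $\overline\ZZ[1/\ell]$-span of $\rho(\widetilde\Delta)$. The traces in question therefore lie in $\overline\ZZ[1/2]\cap\overline\ZZ[1/3]=\overline\ZZ$. A matrix all of whose powers have integral traces has integral eigenvalues.

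(2) The traces on $W/\ker R$ of the products of the $\gamma_i$ are integers of a fixed number field, all of whose conjugates are bounded by $\dim W$. So they take finitely many values. By Burnside's theorem these products contain a basis of $\End(W/\ker R)$, and an endomorphism is determined by its traces against a basis. Hence there are finitely many such products.
\end{proof}

\section{Finite linear groups with generators of small total rank}\label{sec:groups}

An irreducible tuple in dimension $r\ge2$ satisfies $\sum\rk(g_i-1)\ge r$. We study the tuples for which this is nearly an equality. The notation of the next proposition and of its proof is independent of that of the other sections.

\begin{proposition}\label{prop:equi}
Consider a sequence of tuples $(g_1,\dots,g_m)$, of arbitrary lengths, generating finite irreducible groups $\Gamma\subset\GL_r(\CC)$. Assume that $r\to\infty$ and $\sum\rk(g_i-1)\le(1+o(1))r$. Then the eigenvalues of $g_\infty=g_1\cdots g_m$ become equidistributed on the unit circle.
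\end{proposition}

By Lemma \ref{lem:dictionary}(2), this has the following consequence.

\begin{corollary}\label{cor:gap}
Let $K,\varepsilon>0$. Let $V$ be a finite irreducible Stokes datum such that at most $K$ eigenvalues of $T$ are equal to $1$, and at most $K$ lie in some arc of length $\varepsilon$, counting multiplicities. Then $\dim V$ is bounded in terms of $K$ and $\varepsilon$.\qed
\end{corollary}

For an element $g$ of a finite subgroup of $\PGL(U)$, represented by a unitary matrix, we set
\[
\omega(g)=|\tr g|/\dim U,\qquad d(g)=\min_{z\in\CC}\rk(g-z)/\dim U.
\]
For any integer $p\ge1$ and any subgroup $X$ of this finite group, we have
\begin{equation}\label{eq:omega}
1-d(g)\le\frac1{p^2}\sum_{0\le i,j<p}\omega(g^{i-j}),\qquad
\omega(g)^2\le\frac1{\#X}\sum_{x\in X}\omega([g,x]).
\end{equation}
These follow by expanding the squared Hilbert-Schmidt norms of $\frac1p\sum_{j<p}(g/z)^j$, for an eigenvalue $z$ of $g$, and of $\frac1{\#X}\sum xgx^{-1}$. Also, $\sqrt{1-\omega}$ is subadditive, since it is proportional to the Hilbert-Schmidt distance to the unitary scalars.

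We use the following known facts. In (c) and (d), $\supp g$ is the number of points moved by a permutation $g$.
\begin{enumerate}
\item[(a)] (Gluck \cite{Glu93}.) In a nontrivial irreducible projective representation of a finite simple group of Lie type over $\mathbb F_q$, one has $\omega(g)\le Cq^{-1/2}$ for $g\ne1$, where $C$ is absolute.
\item[(b)] (Larsen, Shalev and Tiep \cite[Th.~1.2.1]{LST11}.) If moreover the group is classical, and all eigenspaces of $g$ on the natural module over $\overline{\mathbb F}_q$ have codimension $\ge s$, then $\omega(g)\le q^{-\sqrt s/481}$.
\item[(c)] (Roichman \cite{Roi96}.) There are absolute constants $c>0$ and $c'<1$ such that, in the representation $S^\lambda$ of $\fS_k$ with $k>4$, one has $\omega(g)\le\max(1-D/k,c')^{c\supp g}$. Here $D=k-\max(\lambda_1,\lambda'_1)$, and $\lambda'$ is the transposed partition.
\item[(d)] (\cite[I.7, Ex.~14]{Mac95}.) For a fixed partition $\xi$ of $D\ge1$ and $k$ large, the character of $S^{(k-D,\xi)}$ is a fixed polynomial in the numbers $n_i$ of $i$-cycles. It has degree $D$ if $n_i$ is given degree $i$, and it involves $n_1^D$. Its normalized value at an element with $\supp g=s$ is therefore $(1-s/k)^D+O(s/k^2)$.
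\end{enumerate}

\begin{lemma}\label{lem:almostsimple}
Consider a sequence of finite groups $H\subset\PGL(U)$ with $\dim U\to\infty$, each having an irreducible non-abelian simple normal subgroup $F$. Let $(h_j)$ generate $H$, and set $P=\prod\omega(h_j)$. After passing to a subsequence, either $P\to0$, or $F=\fA_k$, $U=S^\lambda$ and $P\le e^{-cD}+o(1)$, with $c$ and $D\ge1$ as in \textup{(c)}.
\end{lemma}

\begin{proof}
We have $H\subset\Aut F$ and $\#F\to\infty$. Assume that $P$ stays bounded away from $0$. By the classification, we may assume that $F$ is always of Lie type or always alternating.

Let $F$ be of Lie type. For $g\ne1$ in $H$, the index of the centralizer $C_F(g)$ tends to infinity. So \eqref{eq:omega} gives $\omega(g)^2\le o(1)+\max_{1\ne x\in F}\omega(x)$. By (a), $q$ is bounded, so $F$ is classical and its natural module has dimension $k\to\infty$. By (b), the number of $h_j\ne1$ is bounded. By (b) and \eqref{eq:omega} again, $[h_j,x]$ has an eigenspace of bounded codimension for a proportion of the $x\in F$ which is bounded below. There are only $q^{O(k)}$ elements with such an eigenspace, and the fibres of $x\mapsto[h_j,x]$ are cosets of $C_F(h_j)$. So each $C_F(h_j)$ has index $q^{O(k)}$, and so has their intersection. This intersection is trivial, whereas $\log_q\#F$ grows quadratically with $k$, a contradiction.

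Let $F=\fA_k$. Then $\sum\supp h_j\ge k$. Suppose that $U$ is a faithful representation of the double cover. Even involutions have $\omega=0$: a lift of $(12)(34)\cdots$ anticommutes with a lift of $(13)(24)$. Given $g$, choose a set $Y$ with $gY\cap Y=\emptyset$ and $\#Y\ge\frac13\supp g$. Let $X$ be the group of even products of a maximal family of disjoint transpositions of $Y$. For $1\ne x\in X$, $[g,x]$ is an even involution, so $\omega(g)^2\le1/\#X$. Hence the $\supp h_j$ are bounded. If $g\ne1$ fixes three points, one of its commutators is a $3$-cycle, so a double transposition is a product of four conjugates of $g^{\pm1}$. Subadditivity gives $\omega(g)\le15/16$. The number of $h_j\ne1$ is thus bounded, contrary to $\sum\supp h_j\ge k$.

So $U$ is a constituent of some $S^\lambda$. If $\lambda\ne\lambda'$, then $U=S^\lambda$ and (c) gives the assertion. If $\lambda=\lambda'$, then $H=\fA_k$, and the normalized character of $U$ is that of $S^\lambda$, except on the permutations whose cycle lengths are the diagonal hook lengths. These have centralizers of order at most $k^{\sqrt k}$, while $\dim S^\lambda\ge\max(2^{\lambda_1-1},k!/(2\lambda_1)^k)$ grows exponentially. So $\omega\to0$ on them by orthogonality, and they do not occur among the $h_j$. As $D\ge(k-1)/2$, (c) gives $P\to0$, a contradiction.
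\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
We fix $l\ge1$ and show that $\omega(g_\infty^l)\to0$. We pass freely to subsequences.

\subsubsection*{Reduction to primitive groups}
Write the representation as induced from a primitive representation, of degree $r'$, of a subgroup of index $e$. Regarding the $g_i$ as monodromies, this subgroup defines a covering of $\mathbb P^1$ of degree $e$. Let $\gamma$ be its genus and $p$ its number of poles. Let $g_x$ be the local monodromy of the primitive representation at a point $x$ of the covering. The Riemann-Hurwitz formula gives
\[
\sum_i\rk(g_i-1)-r=r'(2\gamma-2+p)+\sum_{x\text{ not a pole}}\rk(g_x-1).
\]
If $e\to\infty$, then $p=o(e)$. As $g_\infty^l$ fixes at most $lp$ of the $e$ blocks, we are done. If $e$ is bounded, then $r'\to\infty$, $\gamma=0$ and $p\le2$. For each pole, the local monodromies at the other points then form a generating tuple of total rank at most $(1+o(1))r'$, whose product is the inverse of the monodromy at this pole. Moreover $\tr g_\infty^l$ is a sum of at most $e$ traces of bounded nonzero powers of the monodromies at the poles.

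It therefore suffices to prove that $\omega(g_\infty^l)\to0$ for finite primitive groups $\Gamma\subset\PGL(U)$ with $\dim U\to\infty$, under the hypothesis
\begin{equation}\label{eq:sumd}
\sum d(g_i)\le1+o(1).
\end{equation}
We assume on the contrary that $\omega(g_\infty^l)$ is bounded below, by which we always mean bounded away from $0$.

Applying Clifford's theorem repeatedly, we write $U$ as a tensor product of primitive projective representations of dimension $\ge2$, in each of which the image of $\Gamma$ has an irreducible minimal normal subgroup. Passing to a factor does not increase $d$ and does not decrease $\omega$. So we may assume either that all factors have bounded dimension, or that there is only one factor.

\subsubsection*{An auxiliary normal subgroup}
We claim that $\Gamma$ has a normal subgroup $H$ with $\Gamma/H$ cyclic or dihedral, and that $H$ has generators $h_j$ such that
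\begin{equation}\label{eq:prod}
\prod_j\omega(h_j)\quad\text{is bounded below.}
\end{equation}
By \eqref{eq:omega}, $d\ge(1-\omega)/2$. So at most four $g_i$ have $\omega(g_i)\le1/2$. The others satisfy $-\log\omega(g_i)\le4d(g_i)$, and the product of their $\omega(g_i)$ is at least $e^{-5}$. For each of the former generators, and for its square, we may assume that $\omega$ either tends to $0$ or is bounded below. Call $g_i$ \emph{large} if $\omega(g_i)\to0$. By \eqref{eq:omega}, a large generator has $d(g_i)\ge1/2-o(1)$, and even $d(g_i)\ge2/3-o(1)$ if $\omega(g_i^2)\to0$. So there are at most two large generators, and if there are two, their squares have $\omega$ bounded below.

If there is none, take $H=\Gamma$. If there is one, map the free group on the $m$ generators onto $\ZZ/l\ZZ$, sending the large one to a generator and the others to $0$. If there are two, map it onto the dihedral group of order $2l$, sending them to two generating reflections and the others to the identity. Let $H$ be the image in $\Gamma$ of the kernel. The corresponding Galois covering of $\mathbb P^1$ has genus zero, so the kernel is generated by loops around all punctures but one. In the cyclic case we omit the puncture above the large generator. We obtain at most $2l$ conjugates of each non-large $g_i$, of $g_\infty^{-l}$ and, in the dihedral case, of the squares of the large generators. This proves \eqref{eq:prod}.

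A cyclic or dihedral projective group of degree $\ge2$ is not primitive, so $H$ acts nontrivially on each tensor factor. If the factors have bounded dimension, the corresponding projective groups have bounded order by Jordan's theorem. Each factor then contributes at most a constant $<1$ to the product \eqref{eq:prod}. This is impossible, because their number tends to infinity. Hence $\Gamma$ has an irreducible minimal normal subgroup $N$.

\subsubsection*{The case where $N$ is abelian}
Lifts of the elements of $N$ form a basis of $\End U$, those of nontrivial elements have trace zero, and $C_\Gamma(N)=N$. The action of $g$ on $\End U$ is monomial in this basis, so $\omega(g)^2\le[N:C_N(g)]^{-1}$. By \eqref{eq:prod}, $C_N(H)$ has bounded index in $N$. It is thus a nontrivial normal subgroup of $\Gamma$, and it equals $N$. So the $h_j$ belong to $N$. As they have nonzero trace, $H=1$, a contradiction.

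\subsubsection*{The case where $N=F^v$ with $F$ non-abelian simple}
We have $U=U_1\otimes\dots\otimes U_v$, where the factors have the same dimension $u$ and are permuted transitively by $\Gamma$. Since $\Gamma/H$ is solvable, $H\supset N$. An element which moves $p$ factors has $\omega\le u^{-p/2}$. If $H$ moved one factor, then by normality each factor would be moved by some $h_j$, and the product \eqref{eq:prod} would be at most $(\dim U)^{-1/2}$. So $H$ preserves each factor, and \eqref{eq:prod} is the product of the analogous quantities for the $U_i$. As above, $u$ cannot stay bounded. By Lemma \ref{lem:almostsimple}, $F=\fA_k$ with $k\to\infty$ and $U_i=S^\lambda$, and both $D$ and $v$ are bounded.

Now $\Gamma\subset\Aut N=\fS_k\wr\fS_v$ acts transitively on a set $\Omega$ of $kv$ points. Uniformly for $g\in\Gamma$, we have
\begin{equation}\label{eq:perm}
1-\omega(g)\ge(1-o(1))\supp(g)/\#\Omega.
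\end{equation}
Indeed $\omega(g)\le1/u$ if $g$ moves a factor. Otherwise we apply (d) to a factor where the support of $g$ is largest.

Let $\ind g$ be $\#\Omega$ minus the number of cycles of $g$. It is the average of $\supp$ over the powers of $g$. Taking for $p$ the order of $g$ in \eqref{eq:omega}, we get $d(g)\ge(1-o(1))\ind(g)/\#\Omega$. So \eqref{eq:sumd} gives $\sum\ind g_i\le(1+o(1))\#\Omega$. By the Riemann-Hurwitz formula, $\ind g_\infty+\sum\ind g_i\ge2\#\Omega-2$. Hence $g_\infty$ has $o(\#\Omega)$ cycles and $g_\infty^l$ has $o(\#\Omega)$ fixed points. By \eqref{eq:perm}, $\omega(g_\infty^l)\to0$, which is the desired contradiction.
\end{proof}

\section{The Galois group of the Laplace transform}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
There is an absolute constant $n_0$ with the following property. Let $M$ be a simple regular holonomic $\CC[t]\langle\partial_t\rangle$-module with finite nontrivial monodromy group. Let $n$ be the rank of its Laplace transform, and let $G\subset\GL_n(\CC)$ be the differential Galois group of the latter. Then the derived group $G'$ is connected, semisimple and irreducible, and $G\subset\CC^*G'$. If $n>n_0$, then $G'$ is $\SL_n$, $\Sp_n$ or $\SO_n$.
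\end{theorem}

\begin{proof}
By \S\ref{subsec:laplace}, $G=G(V)$ for a datum $V$ as in \S\ref{sec:finite}. The first assertion follows from Proposition \ref{prop:Lie}. Assume that $n\ge2$ and let $\lambda$ be the highest weight of $V$ under $\fs$. If $\lambda$ is not a fundamental weight, $n$ is bounded by Lemma \ref{lem:sum} below. Otherwise $\fs$ is simple, and if $n$ is large, it is classical of large rank. The fundamental representations of a classical algebra, other than the natural one and its dual, are bounded by Lemmas \ref{lem:exterior} and \ref{lem:spin}.
\end{proof}

In these three lemmas, ``bounded'' means bounded by an absolute constant.

\begin{lemma}\label{lem:sum}
If $\lambda$ is a sum of two nonzero dominant weights, then $n$ is bounded.
\end{lemma}

\begin{proof}
Let $(W,\rho)$ and $(W',\rho')$ be the representations with these highest weights and with $\rho(\Id)=0$, $\rho'(\Id)=1$. Then $V$ is the Cartan component of $W\otimes W'$. By symmetry it suffices to bound $\dim W$. For a Hermitian element of $\fg$, the largest eigenvalue on $V$ is the sum of the largest eigenvalues on $W$ and $W'$, and the same holds for the smallest. In particular, Lemma \ref{lem:transfer}(2) applies to $W'$.

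Let $s$ be an eigenvalue of $\rho'(\nu)$, so that $\theta=e^{2\pi\ii s}$ is an eigenvalue of $h^{W'}$. Since $s$ lies strictly between the extreme eigenvalues of $\rho'(\mu)$, the spectrum of $\rho(\mu)+s$ lies in $(0,1)$. So $W(\theta)$ is unitary, and its endomorphism $T$ does not have the eigenvalue $1$. By Lemma \ref{lem:conj}, $\sigma\theta=\epsilon_{W'}\theta'$ for an eigenvalue $\theta'$ of $h^{W'^\sigma}$, and $\sigma(W(\theta))=W^\sigma(\theta')$. This datum is unitary by the same argument. Hence $W(\theta)$ is finite by Lemma \ref{lem:integral}.

For some $\sigma$, the width of $\mu^\sigma$ on $W'^\sigma$ is at least $1/6$. Indeed, if $T^{W'}$ has two eigenvalues with quotient $\zeta\ne1$, we choose $\sigma$ with $|1-\sigma\zeta|\ge1$ and use \eqref{eq:mu}. If it has a single eigenvalue, the width of $\rho'(\mu)$ is a positive integer. For this $\sigma$, the eigenvalues of $T$ on $\sigma(W(\theta))$ lie in an arc of length $5/6$. Corollary \ref{cor:gap} bounds $\dim W$.
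\end{proof}

From now on $\fs$ is classical of large rank, $W$ is its natural representation or the dual of it, $N=\dim W$, and $\varepsilon_1,\varepsilon_2,\dots$ are the usual weights of $W$.

\begin{lemma}\label{lem:exterior}
If $\lambda=\varepsilon_1+\dots+\varepsilon_j$ with $2\le j\le N/2$, then $N$ is bounded.
\end{lemma}

\begin{proof}
In the orthogonal and symplectic cases we replace $j$ with the element of $\{2,3\}$ having the same parity. We take $\rho(\Id)=1/j$. In all cases, every weight of $\bigwedge^jW$ is then a weight of $V$, and this is all we use. In particular $\epsilon_W^j=1$.

Let $x_1\ge\dots\ge x_N$ be the eigenvalues of $\rho(\mu)$. Any sum of $j$ of them with distinct indices lies in $[0,1]$, so
\begin{equation}\label{eq:KyFan}
\sum_{i\le j}(x_i-x_{N+1-i})\le1,\qquad x_2-x_{N-1}\le\tfrac12.
\end{equation}
The same holds for the $\mu_t$, and for every conjugate datum. Call an eigenvalue of $T^W$ \emph{heavy} if its multiplicity is $>j$.

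\subsubsection*{Almost all eigenvalues are heavy}
If $j\le6$, the number of distinct eigenvalues is bounded, by \eqref{eq:KyFan} and Lemma \ref{lem:Glasner}. Let $j\ge7$. Suppose that there are seven disjoint pairs of indices for which the quotients $\zeta_1,\dots,\zeta_7$ of the corresponding eigenvalues are $\ne1$. Then \eqref{eq:KyFan} gives $\sum|1-\sigma\zeta_i|\le2\pi<7$ for all $\sigma$, contrary to \eqref{eq:Kronecker}. So one eigenvalue has multiplicity at least $N-12$. In both cases there is an absolute constant $K$ such that, for $N$ large, the non-heavy eigenvalues have total multiplicity at most $K-2$.

\subsubsection*{Twisting by a heavy eigenvalue}
Let $\zeta$ be heavy. By \eqref{eq:KyFan}, the $x_i$ with $1<i<N$ and $e^{2\pi\ii x_i}=\zeta$ have a common value $y$, and there are at least $j-1$ such indices. Choose $j-1$ of them, and let $s_l$ be the sum of the eigenvalues of $\rho(\mu_{t_l})$ having these indices. Adding to $s_l$ the eigenvalue of index $1$ or $N$ gives a number in $[0,1]$. So $s=(j-1)y$ is admissible. In particular $0\le y\le1/j$, and all but at most $K$ of the $x_i$ are of this form $y$.

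By Lemma \ref{lem:conj}, $\sigma(W(\zeta^{j-1}))=W^\sigma(\zeta'^{\,j-1})$, where $\zeta'=\epsilon_W^{-1}\sigma\zeta$ is a heavy eigenvalue of $T^{W^\sigma}$. All these data are unitary, so $W(\zeta^{j-1})$ is finite. Note that $\zeta'^{\,j}=\sigma\zeta^j$. We distinguish three cases.

(i) \emph{Some heavy $\zeta$ satisfies $\zeta^j\ne1$.} Passing to a conjugate, we may assume that $|1-\zeta^j|\ge1$, that is, $jy\in[\frac16,\frac56]$. If $x_i\in[0,1/j]$, then $x_i+s\in[\frac1{12},\frac{11}{12}]$. This holds for all but $K$ indices, so Corollary \ref{cor:gap} applies to $W(\zeta^{j-1})$ and bounds $N$.

(ii) \emph{There is exactly one heavy $\zeta$, and $\zeta^j=1$.} All $x_i+s$ lie in $[0,1]$, and all but $K$ of them are equal to $jy\in\{0,1\}$. By Lemma \ref{lem:transfer}(1) and \eqref{eq:mu}, the eigenvalues of $\rho(\nu)+s$ lie in $(0,1)$ and the sum of their distances to $\ZZ$ is at most $K$. This holds for each conjugate. The eigenvalues $\eta_1,\dots,\eta_N$ of $h$ on $W(\zeta^{j-1})$ are thus roots of unity $\ne1$ with $\sum|1-\sigma\eta_i|\le2\pi K$ for all $\sigma$. By \eqref{eq:Kronecker}, $N\le2\pi K$.

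(iii) \emph{There are two distinct heavy eigenvalues with $\zeta^j=1$.} The corresponding values of $y$ are $0$ and $1/j$. So $0$ and $(j-1)/j$ are admissible, and all $x_i$ lie in $[0,1/j]$. By Lemma \ref{lem:transfer}(2), every eigenvalue $\beta$ of $\rho(\nu)$ lies in $(0,1/j)$. Hence $\rho(\mu)+(j-1)\beta$ has spectrum in $(0,1)$, and $W(\eta^{j-1})$ is unitary for every eigenvalue $\eta$ of $h^W$. This holds for each conjugate, so $W(\eta^{j-1})$ is finite by Lemmas \ref{lem:conj} and \ref{lem:integral}. The eigenvalues of $T$ on this datum lie in an arc of length $1/2$ which does not contain $1$. Corollary \ref{cor:gap} bounds $N$.
\end{proof}

\begin{lemma}\label{lem:spin}
If $\fs=\mathfrak{so}_N$ and $V$ is a spin or half-spin representation, then $N$ is bounded.
\end{lemma}

\begin{proof}
We take $\rho(\Id)=0$, so that $\epsilon_W=\pm1$, and we denote by $\|\cdot\|$ the Hilbert-Schmidt norm on $\End W$. Let $X\in\fg$ be Hermitian. The eigenvalues of $\rho(X)$ are $\pm x_1,\dots,\pm x_p$ and possibly $0$, where $p=\lfloor N/2\rfloor$ and $x_1\ge\dots\ge x_p\ge0$. The width $w$ of $X$ on $V$ is at least $x_1+\dots+x_{p-2}$. So $x_1\le w$ and $\|\rho(X)\|\le4w$. In particular, $\rho(\nu)$ has spectrum in $(-1,1)$.

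By Proposition \ref{prop:phases}(2), $\rho(L)$ is block triangular with anti-Hermitian diagonal, so $\|\rho(L)\|\le\sqrt2\,\|\rho(\Ima L)\|\le4\sqrt2\,\pi$. Hence $\|b^W-1\|$ and $\|\kappa^W-1\|$ are bounded. We now drop the exponent $W$. As $R=\kappa(b^\dagger-b)$, there is an absolute constant $C\ge1$ such that
\begin{equation}\label{eq:HS}
\|h-1\|\le C,\qquad\|R\|\le C,
\end{equation}
and the same holds on each $W^\sigma$. Applying \eqref{eq:Kronecker} to the numbers $1-\zeta^2$, where $\zeta$ runs through the eigenvalues of $h$, we find that $h^2-1$ has bounded rank. By \eqref{eq:HS}, so has $h-1$. The same is true on $W^\sigma$. For large $N$ this forces $\epsilon_W=1$, that is, $\sigma W=W^\sigma$.

Let $\Pi$ be the orthogonal projector onto $\ker(h-1)$, so that $\Pi\kappa=\Pi$. Let $P$ be the product of the $h-\zeta$ over the distinct eigenvalues $\zeta\ne1$ of $h$. Then $P=z\Pi$, where $z\ne0$ has bounded conjugates. The endomorphism $PRP=-2\ii z^2\,\Pi(\Ima b)\Pi$ is normal. Its eigenvalues are algebraic integers by Lemma \ref{lem:integral}(1), and the sum of their squared absolute values is bounded in every conjugate. By \eqref{eq:Kronecker} its rank is bounded. Hence $r=\rk R=\dim\Psi(W)$ is bounded.

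By Lemma \ref{lem:dictionary}(2), $\dim W_i\le r$, and the $e_iR$ induce nonzero endomorphisms of $\Psi(W)$ which act irreducibly. Their products of lengths between $1$ and $r^2$ therefore span $\End\Psi(W)$. For each $i$, choose such a product $A_i$ with $\tr(e_iRA_i)\ne0$. This trace is the same on $\Psi(W)$ and on $W$, and it is an algebraic integer. By \eqref{eq:Kronecker} and \eqref{eq:HS}, the number of indices $i$ is at most
\[
\Av\sum_i|\sigma\tr(e_iRA_i)|^2\le C^{2r^2}\Av\sum_i\|\sigma(e_iR)\|^2\le C^{2r^2+2},
\]
the norms being those of $W^\sigma$. So $N=\sum\dim W_i$ is bounded.
\end{proof}

\subsection{Two examples}\label{subsec:examples}

\subsubsection*{Small ranks}
Let $f_3$ and $f_5$ be general polynomials of degrees $3$ and $5$. The middle cohomology of the surfaces $f_3(x)+f_5(y)+z^2=t$ is an irreducible local system whose monodromy group is the Weyl group of type $E_8$. By the K\"unneth formula, its Laplace transform is a tensor product of connections of ranks $2$, $4$ and $1$. Hence $n_0\ge8$.

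\subsubsection*{Unitary monodromy}
Let $V$ be any faithful irreducible representation of a nonzero semisimple Lie algebra $\fs$, with a metric invariant under a compact form. Let $a\in\fs$ be Hermitian and regular, with distinct positive values on the simple roots, and let $X$ be the sum of the simple root vectors. Set $S_+=e^{\varepsilon X}$ and $S_-=-S_+^\dagger$. The Lie algebra of $G(V)$ contains $a$, $X$ and $X^\dagger$, so it is $\fs$. For small $\varepsilon>0$, the form $R=S_++S_+^\dagger$ is positive definite, and it is invariant under the $\gamma_i$ as in Lemma \ref{lem:transfer}. By Lemma \ref{lem:dictionary}(2), every pair $(\fs,V)$ thus occurs for some irreducible unitary local system. The finiteness of the monodromy is therefore essential in Theorem \ref{th:main}.

\subsection{Exponential integrals depending on a parameter}
Let $Y$ be a smooth connected complex curve and let $\pi:X\to Y$ be a smooth affine morphism of relative dimension one. Let $f$ be a regular function on $X$ which is nonconstant on every component of the geometric generic fibre, and set $\mathcal E^f=(\mathcal O_X,d+df)$. Over a dense open subset of $Y$, $\mathcal H^0\pi_+\mathcal E^f$ is the Gauss-Manin connection of the integrals of $e^f$ against relative one-forms.

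\begin{theorem}\label{th:families}
Let $G^\circ$ be the identity component of the differential Galois group of $\mathcal H^0\pi_+\mathcal E^f$. On each $G^\circ$-composition factor of dimension $n>n_0$ of the space of solutions, the derived group of $G^\circ$ acts as $\SL_n$, $\Sp_n$ or $\SO_n$.
\end{theorem}

Taking $f=g(x)-ux$ on a fixed curve, with $u$ the parameter, one sees that this applies to the Fourier transform of $y(x)e^{g(x)}$ for arbitrary algebraic functions $y$ and $g$. Katz's equation with group $G_2$ \cite[\S2.10]{Kat90} is an exception of rank $7$ of this kind.

\begin{proof}
We may shrink $Y$ and replace it with a finite covering, since this does not change $G^\circ$. The connection is the restriction to $\tau=-1$ of the partial Laplace transform of $(\pi,f)_+\mathcal O_X$. Let $\overline X$ be the normalization of $Y\times\Afu$ in $X$. We may assume that $\overline X$ is smooth, that $\overline X\setminus X$ and the branch locus in $Y\times\Afu$ are disjoint unions of sections, and that the Galois closure of each component of $\overline X\to Y\times\Afu$ has connected fibres over $Y$.

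The simple constituents of $(\pi,f)_+\mathcal O_X$ are then of three kinds. The constant ones contribute zero. Those supported on a section contribute connections of rank one. The others restrict, on a general line $\{u\}\times\Afu$, to a module as in Theorem \ref{th:main}. Let $\cK$ be the partial Laplace transform of one of the latter, restricted to $Y\times\Gm$. Over the function field of $Y$, the Laplace transform of a regular module has no singularity on $\Gm$. So, after shrinking $Y$, $\cK$ is a flat bundle, and it is irreducible. We may assume that its rank $n$ exceeds $n_0$.

The Galois group $G(\cK)$ contains that of the restriction to $\{u\}\times\Gm$. As $\mathfrak{so}_n$ and $\mathfrak{sp}_n$ are maximal subalgebras of $\mathfrak{sl}_n$, Theorem \ref{th:main} shows that the derived Lie algebra of $G(\cK)$ is one of these three simple algebras. Let $G_1\subset G(\cK)$ be the Galois group of $\cK|_{\tau=-1}$. It suffices to prove that $G_1$ is normal, for its Lie algebra then either consists of scalars or contains this simple algebra.

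The restriction of a semisimple algebraic flat bundle to a smooth hypersurface is semisimple, by Mochizuki's solution of Kashiwara's conjecture \cite{Moc11}. So $G_1$ is reductive, and it is the pointwise stabilizer of its invariant tensors. Let $\cT$ be a tensor product of copies of $\cK$ and of its dual, and let $p:Y\times\Gm\to\Gm$ be the projection. Convolution, duality and direct images preserve regularity. Hence $\cT$ is the restriction of the partial Laplace transform of a regular holonomic complex, and $p_+\cT$ is the restriction of the Laplace transform of a regular holonomic complex on $\Afu$. In particular, the cohomology modules of $p_+\cT$ are flat bundles. By base change, the flat sections of $\cT|_{\tau=-1}$ form the fibre at $-1$ of $\mathcal H^{-1}p_+\cT$, and the pull-back of this bundle by $p$ is a flat subbundle of $\cT$. The spaces of $G_1$-invariant tensors are therefore stable under $G(\cK)$, and $G_1$ is normal.
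\end{proof}

\begin{thebibliography}{DHMS}
\bibitem[BH89]{BH89} F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989).
\bibitem[BE04]{BE04} S.~Bloch and H.~Esnault, \emph{Local Fourier transforms and rigidity for $\mathcal D$-modules}, Asian J. Math. \textbf{8} (2004).
\bibitem[BM55]{BM55} A.~Borel and G.~D.~Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. \textbf{61} (1955).
\bibitem[DHMS]{DHMS} A.~D'Agnolo, M.~Hien, G.~Morando and C.~Sabbah, \emph{Topological computation of some Stokes phenomena on the affine line}, Ann. Inst. Fourier \textbf{70} (2020).
\bibitem[Del79]{Del79} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2, 1979.
\bibitem[DJ74]{DJ74} C.~R.~DePrima and C.~R.~Johnson, \emph{The range of $A^{-1}A^*$ in $\GL(n,\CC)$}, Linear Algebra Appl. \textbf{9} (1974).
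\bibitem[DM89]{DM89} A.~Duval and C.~Mitschi, \emph{Matrices de Stokes et groupe de Galois des \'equations hyperg\'eom\'etriques confluentes g\'en\'eralis\'ees}, Pacific J. Math. \textbf{138} (1989).
\bibitem[FFK]{FFK} A.~Forey, J.~Fres\'an and E.~Kowalski, \emph{Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961.
\bibitem[FM01]{FM01} D.~Frohardt and K.~Magaard, \emph{Composition factors of monodromy groups}, Ann. of Math. \textbf{154} (2001).
\bibitem[GL04]{GL04} R.~Garc\'\i a L\'opez, \emph{Microlocalization and stationary phase}, Asian J. Math. \textbf{8} (2004).
\bibitem[Gla79]{Gla79} S.~Glasner, \emph{Almost periodic sets and measures on the torus}, Israel J. Math. \textbf{32} (1979).
\bibitem[Glu93]{Glu93} D.~Gluck, \emph{Character value estimates for non-semisimple elements}, J. Algebra \textbf{155} (1993).
\bibitem[GT90]{GT90} R.~M.~Guralnick and J.~G.~Thompson, \emph{Finite groups of genus zero}, J. Algebra \textbf{131} (1990).
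\bibitem[HS11]{HS11} C.~Hertling and C.~Sabbah, \emph{Examples of non-commutative Hodge structures}, J. Inst. Math. Jussieu \textbf{10} (2011).
\bibitem[Kat87]{Kat87} N.~M.~Katz, \emph{On the calculation of some differential Galois groups}, Invent. Math. \textbf{87} (1987).
\bibitem[Kat90]{Kat90} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.
\bibitem[KS]{KS} E.~Kowalski and K.~Soundararajan, \emph{Exponential sums, twisted multiplicativity and moments}, arXiv:2107.06527.
\bibitem[LST11]{LST11} M.~Larsen, A.~Shalev and P.~H.~Tiep, \emph{The Waring problem for finite simple groups}, Ann. of Math. \textbf{174} (2011).
\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[Mal91]{Mal91} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progress in Math. 96, Birkh\"auser, 1991.
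\bibitem[Moc11]{Moc11} T.~Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque \textbf{340} (2011).
\bibitem[vdPS]{vdPS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Grundlehren 328, Springer, 2003.
\bibitem[Roi96]{Roi96} Y.~Roichman, \emph{Upper bound on the characters of the symmetric groups}, Invent. Math. \textbf{125} (1996).
\bibitem[Sab08]{Sab08} C.~Sabbah, \emph{An explicit stationary phase formula for the local formal Fourier-Laplace transform}, Singularities I, Contemp. Math. 474, Amer. Math. Soc., 2008.
\end{thebibliography}
\end{document}
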